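\documentclass[11pt,leqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\R{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\E{\mathbb E}
\newcommand\cC{\mathcal C}
\newcommand\cX{\mathcal X}
\newcommand\cP{\mathcal P}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\eps{\varepsilon}
\newcommand\ac{{\mathrm{ac}}}
\DeclareMathOperator\wid{wid}
\DeclareMathOperator\osc{osc}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\dv{div}

\title{Bounded-Curvature Tours through Random Poses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cX_n$ consist of $n$ independent poses in $\R^d$, $d\ge2$, each a position together with a heading, drawn from a density $f$. Let $T(\cX_n)$ be the length of the shortest closed curve of curvature at most one that passes through every position with the given heading. We prove that $n^{-\beta}T(\cX_n)$ converges almost surely, where $\beta=1-1/(3d-2)$. The limit is the least mass of a divergence-free flow under a pointwise constraint determined by $f$. In contrast to the Euclidean case, it is not bounded by a constant multiple of $\int f^\beta$.
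\end{abstract}

\noindent{\small\textit{AMS subject classifications:} Primary 60D05; secondary 60F15, 90C27.\\
\textit{Keywords and phrases:} travelling salesman problem, Dubins vehicle, random partial order, Heisenberg group.}

\section{Introduction}
The standard model for a fixed-wing aircraft, or for a car without a reverse gear, is the vehicle of Dubins (1957), which moves forward along curves of bounded curvature. Its state is a \emph{pose}, that is, a position and a heading. This paper concerns the travelling salesman problem (TSP) for this vehicle when the poses to be visited are random. The problem arises when each site must be approached from a given direction, and in the random-heading method of Le Ny, Feron and Frazzoli (2012).

For $n$ independent points with a compactly supported density $f$ in $\R^d$, the theorem of Beardwood, Halton and Hammersley (1959), abbreviated BHH, says that the shortest tour has length asymptotic to a constant times $n^{1-1/d}\int f^{1-1/d}$. Its proof, and those of the extensions in Steele (1997) and Yukich (1998), solve the problem in small cubes and join the solutions cheaply. That step is not available for the Dubins vehicle, whose closed paths all have length at least $2\pi$.

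For vehicles with differential constraints, the known results determine the length up to constant factors. For the planar Dubins vehicle with free headings the order is $n^{2/3}$; see Enright and Frazzoli (2005) and Savla, Frazzoli and Bullo (2008). Orders of growth for general systems were studied by Itani, Frazzoli and Dahleh (2008) and Adler and Karaman (2016). Adler and Karaman (2023) gave a lower bound that depends on the density through an integral of BHH type, and an upper bound of the same form for symmetric, or driftless, systems. For a vehicle that cannot reverse, these results leave open both the existence of a limit and its dependence on the density.

This paper answers both questions for the Dubins vehicle with prescribed headings, in every dimension. The version with free headings is not settled here. With prescribed headings, reachability is locally a partial order. A tour must cross each antichain once for every sample point on it, and the limit is the cheapest flow that supplies enough crossings everywhere.

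\section{Main results}
Throughout, $d\ge2$, $Q=3d-2$ and $\beta=1-1/Q$. In the plane, $\beta=3/4$. The space of poses is $S=\R^d\times\mathbb S^{d-1}$, with the product $\vol$ of Lebesgue and surface measure. An \emph{admissible path} is a curve $s\mapsto(\xi(s),\xi'(s))$ in $S$ for which $\xi'$ is $1$-Lipschitz. For a finite $A\subset S$, let $T(A)$ be the infimum of the lengths of closed admissible paths that contain $A$.

Let $q_1,q_2,\dots$ be i.i.d.\ with density
\[
 f(\xi,v)=1_\Omega(\xi)f_0(\xi,v),
\]
where $\Omega\subset\R^d$ is compact and convex and $f_0\ge0$ is continuous on $S$. This covers all continuous compactly supported densities, as well as uniform positions in a cube with uniform headings. Put $\cX_n=\{q_1,\dots,q_n\}$.

A tangent vector at $(\xi,v)$ is \emph{horizontal} if it has the form $(av,b)$ with $a\in\R$ and $b\perp v$. We write it as $(a,b)\in\R\times\R^{d-1}$, using any orthonormal basis of $v^\perp$. Velocities of admissible paths lie in the cone
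\[
 \cC=\{(a,b)\colon |b|\le a\}.
\]
A \emph{flow} is a finite, compactly supported, horizontal vector measure $J=(m,j)$ on $S$ such that $|j|\le m$ and
\[
 \int v\cdot\nabla_\xi\varphi\,dm+\int\nabla_v\varphi\cdot dj=0\qquad\text{for all smooth }\varphi.
\]
Its mass is $|J|=m(S)$, and $J^\ac$ denotes the density of its absolutely continuous part. A closed admissible path defines the flow $(ds,\xi''ds)$, whose mass is the length of the path.

\subsection{Main result}

\begin{theorem}\label{thm:main}
There is a nonempty closed convex set $K\subset\cC$, depending only on $d$, with the following properties. It is invariant under orthogonal maps of $b$, and $K+\cC\subset K$. For every $f$ as above,
\begin{equation}\label{eq:V}
 V(f)=\inf\bigl\{|J|\colon J\text{ is a flow},\ J^\ac\in f^\beta K\text{ a.e.\ on }\{f>0\}\bigr\}
\end{equation}
is positive and finite. For every $\eps>0$ there is $\theta>0$ such that
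\[
 \mathrm P\bigl(|n^{-\beta}T(\cX_n)-V(f)|>\eps\bigr)\le\exp\bigl(-\theta n^{1-2/Q}\bigr)
\]
for large $n$. In particular, $n^{-\beta}T(\cX_n)\to V(f)$ almost surely.
\end{theorem}

The set $K$ is defined in \eqref{eq:K}. It takes the place of the BHH constant and, like that constant, is not explicit. The next result compares $V(f)$ with the integral of BHH type.

\begin{theorem}\label{thm:local}
Let $a_*=\min\{a\colon(a,0)\in K\}$. Then $a_*>0$ and $V(f)\ge a_*\int f^\beta$. Moreover:
\begin{enumerate}
\item[(i)] If $f(\xi,v)=f(\xi,-v)$ and $f_R(\xi,v)=R^{-d}f(\xi/R,v)$, then $V(f_R)/\int f_R^\beta\to a_*$ as $R\to\infty$.
\item[(ii)] There are smooth densities $f^{(r)}$, supported in a fixed compact set, such that $\int(f^{(r)})^\beta\to0$ as $r\to0$ while $\inf_rV(f^{(r)})>0$.
\end{enumerate}
\end{theorem}

\subsection{Discussion}
If the turning radius is $\rho$ rather than $1$, the limit is $\rho V(f_{1/\rho})$ by scaling. For densities that are even in the heading, Theorem~\ref{thm:local}(i) shows that this is asymptotic to $a_*\rho^{1-d/Q}\int f^\beta$ as $\rho\to0$. For fixed $\rho$, part (ii) shows that no upper bound of this form holds with a constant independent of $f$. So the upper bound of Adler and Karaman (2023) for driftless systems does not extend to systems with drift.

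Several steps of the proof have precedents. Merging a minimum-cost cycle cover into a tour is the method of Karp (1979) for the asymmetric TSP. Widths of random coordinatewise orders were estimated up to constants by Brightwell (1992). We compare the sample with homogeneous ones in small charts, by thinning and superposition, as Hwang, Damelin and Hero (2016) do for shortest paths on Riemannian manifolds. The lower bound is a blow-up argument in the manner of Fonseca and M\"uller (1992). A variational problem over flows with a pointwise convex constraint also describes maximal streams in first-passage percolation (Cerf and Th\'eret 2014).

The step that replaces subadditivity is Proposition~\ref{prop:scale}. Families of paths in neighbouring cells are hard to join, but the inequalities that they imply for monotone functions can be averaged over cells. An efficient family at one scale therefore gives such an inequality at every larger scale, and linear programming duality turns the inequality back into paths. This uses the partial order, which is absent when headings are free.

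\section{Main proofs}
Let $\ell(q,q')$ be the infimum of the lengths of admissible paths of positive length from $q$ to $q'$. Any two poses can be joined by two planar Dubins paths, so $\ell$ is bounded on compact sets. Hence adding a pose from the support of $f$ increases $T$ by a bounded amount, and nearly optimal tours can be taken in a fixed compact set. Clearly $T$ is monotone under inclusion.

The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on $d$.

\subsection{Local results in the model group}
Let $\HH=\R\times\R^{d-1}\times\R^{d-1}$, with points $z=(x,y,p)$, and with product and dilations
\[
 (x,y,p)(x',y',p')=(x+x',\,y+y'+x'p,\,p+p'),\qquad\delta_rz=(rx,r^2y,rp).
\]
Lebesgue measure is invariant under inversion and under left and right translations, and $\delta_r$ multiplies it by $r^Q$. The fields $X=\partial_x+p\cdot\nabla_y$ and $\partial_{p_i}$ are left invariant and divergence free. For $w=(a,b)$ we write $w\zeta=aX\zeta+b\cdot\nabla_p\zeta$.

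Distances in $\HH$ refer to the Carnot--Carath\'eodory metric in which these fields are orthonormal. Its open balls are $B(h,s)=h\,\delta_sB$, where $B=B(0,1)\subset\{|x|<1,\ |p|<1\}$. Let $\Pi_t$ be a Poisson process of intensity $t$ on $\HH$.

An \emph{arc} is a curve $x\mapsto(x,y(x),y'(x))$, defined on a nondegenerate compact interval, for which $y'$ is $1$-Lipschitz. Write $z\prec z'$ if an arc runs from $z$ to $z'$. This partial order is invariant under left translations and dilations. The cubic with $y(0)=y'(0)=0$, $y(x_1)=y_1$ and $y'(x_1)=p_1$ satisfies
\begin{equation}\label{eq:cubic}
 |y''|\le6|y_1|/x_1^2+4|p_1|/x_1\qquad\text{on }[0,x_1].
\end{equation}
Put $e_a=(a,0,0)$. By \eqref{eq:cubic}, every point near $0$ precedes every point near $e_1$. So there is $C_0\ge2$ such that
\begin{equation}\label{eq:order}
 z\prec z'\quad\text{whenever }z\in B(h,s),\ z'\in B(he_a,s),\ a\ge C_0s.
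\end{equation}

Let $\wid(A)$ be the largest size of an antichain in a finite set $A$. The following estimates are proved in Section~\ref{sec:width}.

\begin{lemma}\label{lem:width}
\textup{(i)} For $t\ge1$, $\E\exp(\wid(\Pi_t\cap B))\le\exp(Ct^\beta)$.

\textup{(ii)} For every $\eps>0$ there are $p_0>0$ and $\tau_0$ with the following property. Fix $\tau\ge\tau_0$ and a set $\mathcal B$ of configurations with $\mathrm P(\Pi_\tau\cap B\in\mathcal B)\le p_0$. Let $s=(\tau/t)^{1/Q}$, and call $h\in\HH$ bad if $\delta_{1/s}(h^{-1}\Pi_t)\cap B\in\mathcal B$. Let $E_t$ be the set of $z\in\Pi_t\cap B$ for which bad points fill at least a fraction $\eps$ of $B(z,s)$. Then $\wid(E_t)\le C\eps t^\beta$ with probability tending to one as $t\to\infty$.
\end{lemma}

Let $\cM$ be the set of Borel functions $\psi\colon B\to[0,1]$ that are nondecreasing for $\prec$. The \emph{jump} of a nondecreasing function at $z$ is
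\[
 [\psi](z)=\inf_{z'\in B,\ z'\succ z}\psi(z')-\sup_{z'\in B,\ z'\prec z}\psi(z')\ \ge0.
\]
We record three facts about $\psi\in\cM$. First, its jumps along a chain sum to at most $1$. A finite set $A$ is a union of $\wid(A)$ chains (Dilworth 1950), so
\begin{equation}\label{eq:dilworth}
 \sum_{z\in A}[\psi](z)\le\wid(A).
\end{equation}
Second, let $0\le\zeta\in C_c^\infty(B)$ and let $\gamma$ be an arc with endpoints outside $B$. Stieltjes integration by parts gives
\begin{equation}\label{eq:path}
 0\le\sum_{z\in\gamma\cap B}\zeta(z)[\psi](z)\le-\int\psi(\gamma(x))\,(\zeta\circ\gamma)'(x)\,dx.
\end{equation}
Integrating over the flow lines of $w\in\cC$, we get $\int\psi\,w\zeta\le0$. Third, for compact $F\subset B$ and all $s$ small enough in terms of $F$,
\begin{equation}\label{eq:osc}
 \int_F\osc_{B(h,s)}\psi\,dh\le\int_F\bigl(\psi(he_{C_0s})-\psi(he_{-C_0s})\bigr)\,dh\le Cs.
\end{equation}
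The first inequality is \eqref{eq:order}. For the second, integrate along the lines $a\mapsto(0,y,p)e_a$. Each contributes at most $2C_0s$, and only a bounded set of $(y,p)$ occurs.

For finite $A\subset B$, define
\[
 \Delta_t(A;\zeta,w)=\sup_{\psi\in\cM}\Bigl(t^{-\beta}\sum_{z\in A}\zeta(z)[\psi](z)+\int\psi\,w\zeta\Bigr)\ \ge0.
\]
By an affine change of $\psi$, every bounded nondecreasing Borel function on $B$ satisfies
\begin{equation}\label{eq:use}
 t^{-\beta}\sum_{z\in A}\zeta(z)[\psi](z)\le-\int\psi\,w\zeta+\Delta_t(A;\zeta,w)\osc_B\psi.
\end{equation}
We can now define
\begin{equation}\label{eq:K}
 K=\bigl\{w\in\cC\colon\Delta_t(\Pi_t\cap B;\zeta,w)\to0\text{ for all }0\le\zeta\in C_c^\infty(B)\bigr\},
\end{equation}
where the convergence is in outer probability as $t\to\infty$. The function $\Delta_t$ is convex and uniformly Lipschitz in $w$, and it does not increase when an element of $\cC$ is added to $w$. So $K$ is closed and convex, and $K+\cC\subset K$. It is invariant under orthogonal maps $O$ of $b$, because $(x,y,p)\mapsto(x,Oy,Op)$ preserves all of the structure.

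A second set is defined through paths. A \emph{cover} of $A$ is a countable family $\Gamma$ of arcs, of finite total length and with endpoints outside $B$, whose union contains $A$. Its \emph{current} is the vector measure $J_\Gamma$ given by
\[
 \int\varphi\,dJ_\Gamma=\sum_{\gamma\in\Gamma}\int\varphi(\gamma(x))\,(1,y''(x))\,dx.
\]
For a vector measure $\mu$, let $\|\mu\|$ be the supremum of $|\int\varphi\,d\mu|$ over Euclidean $1$-Lipschitz functions $\varphi$ that vanish outside $B$. Put
\begin{gather*}
 D_t(A;w)=\inf_{\Gamma\text{ covers }A}\|t^{-\beta}J_\Gamma-w\,dz\|,\\
 K_0=\Bigl\{w\in\cC\colon\liminf_{t\to\infty}\E D_t(\Pi_t\cap B;w)=0\Bigr\}.
\end{gather*}
The strict sublevel sets of $D_t$ are analytic, so $D_t$ is universally measurable. Membership in $K_0$ concerns one sequence of intensities, whereas membership in $K$ concerns all large intensities.

\begin{lemma}\label{lem:cover}
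Let $w\in\cC$, $0\le\chi\in C_c^\infty(B)$ and $\eps>0$. There is $\eta>0$ such that $D_\tau(A;w)<\eta$ implies $\Delta_\tau(A;\chi,w)\le\eps$, for all $\tau$ and $A$.
\end{lemma}

\begin{proof}
Take a cover for which $(m,j)=\tau^{-\beta}J_\Gamma$ is within $\eta$ of $w\,dz$. By \eqref{eq:path}, for $\psi\in\cM$,
\[
 \tau^{-\beta}\sum_{z\in A}\chi(z)[\psi](z)\le-\int\psi\,(X\chi\,dm+\nabla_p\chi\cdot dj).
\]
Choose finitely many smooth $\rho_l\ge0$, with supports of diameter less than $s$ that meet the support of $\chi$, and whose sum is at most $1$ and equals $1$ on the support of $\chi$. Pick $z_l$ in the support of $\rho_l$, and let $\omega_l$ be the oscillation of $\psi$ on that support. Put $\bar\psi=\sum\psi(z_l)\rho_l$ and $\bar\omega=\sum\omega_l\rho_l$.

Then $|\psi-\bar\psi|\le\bar\omega$ on the support of $\chi$, and $\int\bar\omega\le Cs$ by \eqref{eq:osc}. The Lipschitz constants of $\bar\psi$ and $\bar\omega$ are bounded independently of $\psi$. Replace $\psi$ by $\bar\psi$, then $(m,j)$ by $w\,dz$, and then $\bar\psi$ by $\psi$. Since $|j|\le m$, the total error is at most
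\[
 C_\chi\int\bar\omega\,dm+C_{\chi,s}\eta+C_{\chi,w}\int\bar\omega\,dz\le C'_{\chi,w}s+C'_{\chi,s}\eta.
\]
Choose $s$ and then $\eta$ small.
\end{proof}

\begin{proposition}\label{prop:scale}
$K_0\subset K$.
\end{proposition}

\begin{proof}
Let $w\in K_0$, $0\le\zeta\in C_c^\infty(B)$ and $\eps>0$. We may assume $\zeta\le1$. Fix $0\le\chi\in C_c^\infty(B)$ with $\int\chi=1$, depending only on $d$. Take $\eta$ from Lemma~\ref{lem:cover} and $p_0,\tau_0$ from Lemma~\ref{lem:width}. As $w\in K_0$, there is $\tau\ge\tau_0$ for which $\mathcal B=\{A\colon D_\tau(A;w)\ge\eta\}$ has probability at most $p_0$. Define $s$, bad points and $E_t$ as in Lemma~\ref{lem:width}(ii), and let $t\to\infty$.

Put $\chi_h(z)=\chi(\delta_{1/s}(h^{-1}z))$ and $A=\Pi_t\cap B$, and let $\psi\in\cM$. Suppose that $h$ lies in the support of $\zeta$ and is not bad. Apply \eqref{eq:use} to $z\mapsto\psi(h\,\delta_sz)$. Restriction to a smaller ball does not decrease jumps, and $\tau^\beta=t^\beta s^{Q-1}$. Therefore
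\begin{equation}\label{eq:cell}
 t^{-\beta}\sum_{z\in A}\chi_h(z)[\psi](z)\le-\int\psi\,w\chi_h+\eps s^{Q-1}\osc_{B(h,s)}\psi.
\end{equation}

Integrate \eqref{eq:cell} against $s^{-Q}\zeta(h)\,dh$ over the points that are not bad. Its right side is nonnegative for every $h$, so on that side we may integrate over all $h$. By \eqref{eq:osc} the result is at most $-\int\psi\,w\zeta_s+C\eps$, where
\[
 \zeta_s(z)=s^{-Q}\int\zeta(h)\chi_h(z)\,dh=\int\zeta\bigl(z(\delta_sz')^{-1}\bigr)\chi(z')\,dz'.
\]
Note that $\zeta_s\to\zeta$ in $C^1$. On the left side, each $z\in A\setminus E_t$ receives weight at least $\zeta_s(z)-C\eps$. Using \eqref{eq:dilworth} for the missing weights, we obtain
\[
 \Delta_t(A;\zeta,w)\le C\eps+o(1)+t^{-\beta}\bigl((C\eps+o(1))\wid(A)+\wid(E_t)\bigr).
\]
By Lemma~\ref{lem:width}, this is at most $C\eps$ with probability tending to one.
\end{proof}

\subsection{Convergence in the space of poses}
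Define
\[
 \Phi(x,y,p)=\Bigl((x,y),\ \frac{(1,p)}{\sqrt{1+|p|^2}}\Bigr)\in S.
\]
This chart has Jacobian $(1+|p|^2)^{-d/2}$, and it maps the span of $X$ and the $\partial_{p_i}$ onto the horizontal vectors. The curvature of a graph $x\mapsto(x,y(x))$ satisfies
\begin{equation}\label{eq:curv}
 |y''|(1+|y'|^2)^{-3/2}\le\text{curvature}\le|y''|.
\end{equation}
In particular, $\Phi$ maps arcs to admissible paths. For each pose $q$, choose measurably a Euclidean motion $g_q$ that takes $\Phi(0)$ to $q$. Use it to identify horizontal vectors at $q$ with $\R\times\R^{d-1}$, and put $\Phi_{q,r}=g_q\circ\Phi\circ\delta_r$.

Let $\cP_t=\cX_{N(t)}$, where $N$ is an independent Poisson counting process of rate one. Then $\cP_t$ is a Poisson process of intensity $tf$. Cover the support of $f$ by finitely many sets $\Phi_{q,1}(B)$, and split the sample in each of them into chains. Every chain lies on an admissible path of bounded length, and these paths can be joined at bounded cost each. Dilworth's theorem and Lemma~\ref{lem:width}(i) give
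\begin{equation}\label{eq:apriori}
 \E T(\cP_t)=O(t^\beta).
\end{equation}

\begin{proposition}\label{prop:lower}
Suppose that $t_i\ge2^i$ and that $t_i^{-\beta}T(\cP_{t_i})$ converges almost surely to a finite constant $L$. Then there is a flow $J$ with $|J|=L$ and $J^\ac\in f^\beta K_0$ a.e.\ on $\{f>0\}$.
\end{proposition}

\begin{proof}
Consider a pose $q$ with $f(q)>0$ whose position is interior to $\Omega$. Let $r$ be the reciprocal of a large integer, so that $\sigma=(1+4r^2)^{3/2}\le2$. Put
\[
 \Psi_{q,r}(x,y,p)=\Phi_{q,r}(x,\sigma y,\sigma p).
\]
By \eqref{eq:curv}, an admissible path in the closure of $\Psi_{q,r}(B)$ pulls back to an arc. The pull-back of $\cP_t$ to $B$ has intensity at least $\tau=tr^Q\lambda_r$, where $\lambda_r\to f(q)$ as $r\to0$. Using independent uniform marks on the sample, thin it to a set $A_t(q,r)$ distributed as $\Pi_\tau\cap B$.

Adding a point changes $D_\tau$ by at most $2\tau^{-\beta}$, since one straight arc covers the new point. The Poincar\'e inequality for Poisson processes (Last and Penrose 2017, Theorem~18.7) then gives $\operatorname{Var}D_\tau\le C\tau^{1-2\beta}$, which is summable along $t_i$. Also, $D_\tau$ is uniformly Lipschitz in $w$. By the Borel--Cantelli lemma and Fubini's theorem, almost surely the following holds for almost every $q$ as above, all small $r$ as above, and all $w$:
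\begin{equation}\label{eq:conc}
 D_\tau(A_t(q,r);w)-\E D_\tau(\Pi_\tau\cap B;w)\to0\qquad\text{along }t=t_i.
\end{equation}

Fix an outcome for which this and the assumed convergence hold. Choose tours of $\cP_{t_i}$ that are optimal up to $1$ and lie in a fixed compact set. Along a subsequence their flows, multiplied by $t_i^{-\beta}$, converge weakly to a flow $J$ of mass $L$.

Give $S$ the Carnot--Carath\'eodory metric defined by the norm $(a^2+|b|^2)^{1/2}$ on horizontal vectors. The chart $\Phi$ is locally bi-Lipschitz for these metrics. So small balls of radius $r$ have volume comparable to $r^Q$, and $\Psi_{q,r}(B)$ lies in the ball of radius $Cr$ about $q$. The differentiation theorem for measures in doubling spaces gives, for almost every $q$,
\begin{equation}\label{eq:leb}
 r^{-Q}\,\bigl|J-J^\ac(q)\vol\bigr|\bigl(\Psi_{q,r}(B)\bigr)\to0.
\end{equation}
Here the bars denote total variation, with $j$ regarded as $\R^d$-valued.

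Take $q$ satisfying \eqref{eq:conc} and \eqref{eq:leb}, and let $w=f(q)^{-\beta}J^\ac(q)$. The visits of the tour to $\Psi_{q,r}(B)$ pull back to a cover $\Gamma$ of $A_t(q,r)$. Under this pull-back,
\[
 (dx,\,y''dx)=r^{-1}G\,(ds,\,\xi''ds),
\]
where the linear map $G$ depends continuously on the pose and is within $O(r)$ of our identification at $q$. Moreover, $\tau^{-\beta}r^{-1}=\lambda_r^{-\beta}r^{-Q}t^{-\beta}$. Weak convergence is uniform over the compact class of test functions that defines $\|\cdot\|$. Hence \eqref{eq:leb} yields
\[
 \lim_{r\to0}\ \limsup_{t}\|\tau^{-\beta}J_\Gamma-w\,dz\|=0,
\]
with $t$ running through the subsequence. By \eqref{eq:conc}, $w\in K_0$.
\end{proof}

The upper bound needs two deterministic lemmas, proved in Sections~\ref{sec:dual} and~\ref{sec:patch}. We identify a horizontal vector field $W=(a,b)$ with the measure $W\vol$, and write $|W|=\int a\,d\vol$.

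\begin{lemma}\label{lem:dual}
Let $A$ be a nonempty finite subset of a compact set $F\subset S$. There are numbers $c_q\ge0$, $q\in A$, and a Borel function $\phi\colon S\to\R$ with the following properties.
\begin{enumerate}
\item[(i)] The set $A$ is covered by finitely many closed admissible paths of total length at most $1+\sum c_q$. They lie in a compact set that depends only on $F$.
\item[(ii)] For all $q',q''\in S$ and $q\in A$,
\[
 \phi(q'')-\phi(q')\le\min\bigl\{\ell(q',q''),\ \ell(q',q)+\ell(q,q'')-c_q\bigr\}.
\]
\item[(iii)] The linear functional $\Lambda(W)=|W|+\int\phi\,\dv W\,d\vol$ is nonnegative on smooth compactly supported fields with values in $\cC$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:patch}
Let $\kappa>1$ and $\eps>0$, and let $F\subset S$ be compact. There is a constant $C'$ such that every finite family of closed paths in $F$, with curvature at most $1/\kappa$ and total length $L$, is contained in one closed admissible path of length at most $(1+\eps)L+C'$.
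\end{lemma}

\begin{proposition}\label{prop:upper}
Let $J$ be a flow that satisfies the constraint in \eqref{eq:V}, and let $L>|J|$. Then $T(\cP_t)\le Lt^\beta$ with probability tending to one.
\end{proposition}

\begin{proof}
We first replace $J$ by a smooth flow that satisfies the constraint with room to spare. Euclidean motions act transitively on $S$ and preserve flows. Averaging a flow against a smooth compactly supported weight on the group of motions therefore gives a smooth flow.

Apply this to a \emph{stadium}, that is, two parallel segments joined by unit half circles, with a weight that is large on a large set. We obtain a smooth flow $H$ with $H-(1,0)\in\cC$ on $\Omega\times\mathbb S^{d-1}$. The existence of $J$ shows that $K$ is nonempty. Since $K+\cC\subset K$, it contains $(M,0)$ for some $M$.

Assume that $0$ is interior to $\Omega$, and fix $\eps>0$. Let $A_t$ be obtained from $\cP_t$ by dividing all positions by $\kappa\in(1,1+\eps)$. It lies in $F=(\Omega/\kappa)\times\mathbb S^{d-1}$. We take $\kappa$ so close to $1$ that its intensity is at most $t(f_0+\eps)$.

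Let $\bar J$ be a smooth probability average of $J$ over motions close to the identity. The set $\Omega/\kappa$ is interior to $\Omega$. By convexity of $K$ and continuity of $f_0$, we can arrange that $\bar J\in(f_0-\eps)_+^\beta K+\cC$ on $F$. Put
\[
 J'=\bar J+\bigl((3\eps)^\beta M+\eps\bigr)H.
\]
Since $(f_0-\eps)_+^\beta+(3\eps)^\beta\ge(f_0+2\eps)^\beta$, we have
\begin{equation}\label{eq:slack}
 J'-(\eps,0)\in(f_0+2\eps)^\beta K\qquad\text{on }F.
\end{equation}

Next we localize. For small $r$, cover $F$ by finitely many sets $\Phi_\alpha(B)$, where $\Phi_\alpha=\Phi_{q_\alpha,r}$ and $q_\alpha\in F$. Take smooth $\zeta_\alpha\ge0$, compactly supported in these sets, whose sum is at most $1$ and equals $1$ on $F$. We use the same letter for $\zeta_\alpha\circ\Phi_\alpha$. Put $\lambda_\alpha=f_0(q_\alpha)+2\eps$. By \eqref{eq:slack},
\[
 J'(q_\alpha)-(\eps,0)=\lambda_\alpha^\beta w_\alpha\qquad\text{with }w_\alpha=(a_\alpha,b_\alpha)\in K.
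\]
Let $W_\alpha$ be the push-forward under $\Phi_\alpha$ of the vector measure $\lambda_\alpha^\beta r^{Q-1}\zeta_\alpha w_\alpha\,dz$. Then $W_\alpha=\zeta_\alpha(\lambda_\alpha^\beta w_\alpha+O(r))$, uniformly in $\alpha$. Thus, for small $r$,
\begin{equation}\label{eq:dom}
 J'-\sum_\alpha W_\alpha=\Bigl(1-\sum_\alpha\zeta_\alpha\Bigr)J'+\sum_\alpha\zeta_\alpha\bigl((\eps,0)+O(r)\bigr)\in\cC.
\end{equation}
Fix such an $r$. We take it so small that $\sqrt{1+9r^2}\le1+\eps$ and that the pull-back of $A_t$ under $\Phi_\alpha$ has intensity at most $\tau_\alpha=tr^Q\lambda_\alpha$ on $B$. This pull-back can be enlarged to a copy of $\Pi_{\tau_\alpha}\cap B$.

Apply Lemma~\ref{lem:dual} to $A_t$, and define on $B$
\[
 \psi_\alpha(z)=(1+\eps)rx-\phi(\Phi_\alpha(z)).
\]
An arc between two points of $B$ has $|p|\le3$. Its image is therefore admissible, with length at most $(1+\eps)r$ times the increment of $x$. By Lemma~\ref{lem:dual}(ii), $\psi_\alpha$ is nondecreasing, its oscillation is bounded independently of the sample, and its jump at $\Phi_\alpha^{-1}(q)$ is at least $c_q$. Since $w_\alpha\in K$, inequality \eqref{eq:use} gives
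\begin{align*}
 t^{-\beta}\sum_{q\in A_t}\zeta_\alpha(q)c_q
 &\le\lambda_\alpha^\beta r^{Q-1}\Bigl((1+\eps)ra_\alpha\int\zeta_\alpha\,dz+\int(\phi\circ\Phi_\alpha)\,w_\alpha\zeta_\alpha\,dz\Bigr)+o(1)\\
 &\le\Lambda(W_\alpha)+\eps|W_\alpha|+o(1),
\end{align*}
where $o(1)$ tends to zero in probability. In the last step we used $|W_\alpha|\ge\lambda_\alpha^\beta r^Qa_\alpha\int\zeta_\alpha\,dz$, and the fact that the divergence of a vector measure commutes with push-forward.

Sum over $\alpha$. By \eqref{eq:dom} and Lemma~\ref{lem:dual}(iii), we have $\sum|W_\alpha|\le|J'|$ and $\sum\Lambda(W_\alpha)\le\Lambda(J')$. Also $\Lambda(J')=|J'|$, because $J'$ is divergence free. Hence
\[
 t^{-\beta}\sum_{q\in A_t}c_q\le(1+\eps)|J'|+o(1).
\]
Dilate the closed paths of Lemma~\ref{lem:dual}(i) by $\kappa$. They then cover $\cP_t$ and have curvature at most $1/\kappa$. Lemma~\ref{lem:patch} gives $t^{-\beta}T(\cP_t)\le(1+\eps)^3|J'|+o(1)$. Finally, $|J'|\to|J|$ as $\eps\to0$.
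\end{proof}

\begin{lemma}\label{lem:positive}
There are $r_0,c>0$ such that, if $r\le r_0$ and $f\ge\lambda>0$ on $\Phi_{q,r}(B)$, then $\E T(\cP_t)\ge c(t\lambda r^Q)^\beta$ for large $t$.
\end{lemma}

\begin{proof}
For small $r_0$, the pulled-back sample contains a copy of $\Pi_\tau\cap B$ with $\tau=t\lambda r^Q/2$. Let $s=\tau^{-1/Q}$, and take a maximal $8s$-separated subset of $\{x=0\}\cap B(0,1/2)$. The balls of radius $9s$ about its points cover $\{|x|<s\}\cap B(0,1/4)$, so it has at least $cs^{1-Q}=c\tau^\beta$ points. The ball of radius $s$ about each of them contains a sample point with probability bounded below. Select one sample point from every occupied ball. The selected points are at least $6s$ apart and satisfy $|x|<s$.

By \eqref{eq:curv}, if $r_0$ and $c_1$ are small, an admissible path of length at most $c_1$ that starts in $\Phi_{q,r}(B)$ pulls back to a graph with $|y''|\le2$. If it joined two selected points, their distance would be at most $2\sqrt5\,s<6s$. So every leg of a tour between two selected points is longer than $c_1$.
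\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Changing one sample point changes $T$ by a bounded amount. The bounded differences inequality (McDiarmid 1989) gives
\begin{equation}\label{eq:mcd}
 \mathrm P\bigl(|T(\cX_n)-\E T(\cX_n)|>\eps n^\beta\bigr)\le2\exp\bigl(-c_f\eps^2n^{1-2/Q}\bigr).
\end{equation}
Likewise $|T(\cX_n)-T(\cP_n)|\le C_f|N(n)-n|$. As $\beta\ge3/4$, this is $o(n^\beta)$ almost surely and in mean. It thus suffices to show that $n^{-\beta}\E T(\cX_n)\to V(f)$.

This sequence is bounded, by \eqref{eq:apriori}. Let $L$ be a limit point, attained along $t_i\ge2^i$. Then $t_i^{-\beta}T(\cP_{t_i})\to L$ almost surely. Propositions~\ref{prop:lower} and~\ref{prop:scale} show that $K$ is nonempty and that $V(f)\le L$. Proposition~\ref{prop:upper} shows that $L\le V(f)$. Lemma~\ref{lem:positive} shows that $L>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
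If $(a,b)\in K$, then $(a,0)\in K$ by symmetry and convexity. Hence $V(f)\ge a_*\int f^\beta$. If $a_*$ were zero, the zero flow would satisfy the constraint in \eqref{eq:V}, contrary to $V(f)>0$.

For (i), fix $\eps>0$ and $l>0$. The density $f$ is upper semicontinuous and compactly supported. So there is a continuous compactly supported $h$, even in $v$, with $\int h\le\int f^\beta+\eps$ and $h(\xi',v)\ge f(\xi,v)^\beta$ whenever $|\xi-\xi'|$ is small enough.

Superpose stadiums with sides of length $l$, centre $\xi$, axis $v$ and a uniformly chosen plane, with intensity $a_*R^{-d\beta}h(\xi/R,v)/(2l)$. For large $R$, each of the two straight sides contributes a density $(a,0)$ with $a\ge a_*f_R^\beta/2$. The resulting flow satisfies the constraint for $f_R$ and has mass
\[
 a_*(1+\pi/l)R^{d(1-\beta)}\int h.
\]
Since $\int f_R^\beta=R^{d(1-\beta)}\int f^\beta$, letting $l\to\infty$ and $\eps\to0$ proves (i).

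For (ii), fix $q$. For $r\le r_0$, take a smooth density $f^{(r)}$ that is supported in $\Phi_{q,2r}(B)$ and is at least $cr^{-Q}$ on $\Phi_{q,r}(B)$. H\"older's inequality gives $\int(f^{(r)})^\beta\le Cr$, while Lemma~\ref{lem:positive} gives $V(f^{(r)})\ge c$.
\end{proof}

\section{Antichains and cycle covers}
It remains to prove Lemmas~\ref{lem:width}, \ref{lem:dual} and~\ref{lem:patch}.

\subsection{Width estimates}\label{sec:width}
For $i\ge0$, fix a maximal $2^{-i}$-separated subset $\cN_i$ of $B$. For $A\subset B$, let $A_i$ be the set of points of $\cN_i$ at distance less than $2^{-i}$ from $A$. The balls of radius $2^{-i}$ about these points cover $A$.

\begin{lemma}\label{lem:count}
For every antichain $A\subset B$, we have $|A_i|\le C2^{i(Q-1)}$. As $A$ ranges over all antichains, $A_i$ takes at most $\exp(C2^{i(Q-1)})$ values.
\end{lemma}

\begin{proof}
Let $s\le1$, let $Z$ be an $s$-separated subset of $A$, and put $s'=s/(2C_0)$. No line $a\mapsto he_a$ meets two of the balls $B(z,s')$, $z\in Z$. Otherwise the two parameters would differ by at least $s-2s'\ge C_0s'$, and \eqref{eq:order} would make the centres comparable.

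It follows that the sets $B(z,s')e_{ks}$, for $z\in Z$ and integers $0\le k\le1/s$, are disjoint. Those with the same $z$ are separated by their $x$-coordinates. All of them lie in $B(0,3)$, and each has volume $cs^Q$. Thus $|Z|\le Cs^{1-Q}$.

Take $s=2^{-i}$ and $Z$ maximal. Every point of $A_i$ is within $2s$ of $Z$, and by volume comparison a ball of radius $2s$ contains a bounded number of points of $\cN_i$. This gives the first claim.

Every point of $A_{i+1}$ is within $2^{1-i}$ of $A_i$. So $A_{i+1}$ is a subset of a set of size at most $C2^{i(Q-1)}$ that is determined by $A_i$. Multiplying the numbers of choices over the successive scales gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:width}]
For (i), choose $2^{-i}$ comparable to $t^{-1/Q}$. By Lemma~\ref{lem:count}, every antichain lies in one of $\exp(Ct^\beta)$ deterministic sets of volume at most $Ct^{\beta-1}$. The number $Z$ of points of $\Pi_t$ in such a set satisfies $\E e^Z\le\exp(Ct^\beta)$. Sum over the sets.

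For (ii), choose $i$ with $s/2<2^{-i}\le s$. Call $u\in\cN_i$ \emph{marked} if the bad points in $B(u,2s)$ have measure at least $\eps$ times that of $B(u,s)$. By Markov's inequality, this has probability at most $2^Qp_0/\eps$. Every $u$ within distance $s$ of $E_t$ is marked. Put
\[
 Y_u=\tau^{-\beta}\wid(\Pi_t\cap B(u,s))\,1_{\{u\text{ is marked}\}}.
\]
Then $\wid(E_t)\le\tau^\beta\max_U\sum_{u\in U}Y_u$, where $U$ ranges over the sets counted in Lemma~\ref{lem:count}.

Suppose that $\tau\ge1$ and $\eps\tau^\beta\ge2$. Part (i), Jensen's inequality and the Cauchy--Schwarz inequality give
\[
 \E e^{Y_u/\eps}\le1+(2^Qp_0/\eps)^{1/2}e^{C/\eps}.
\]
This is at most $2$ if $p_0$ is small in terms of $\eps$.

The variable $Y_u$ depends only on $\Pi_t\cap B(u,3s)$. By volume comparison, $\cN_i$ splits into a bounded number $C_1$ of $6s$-separated classes, and the variables in one class are independent. H\"older's inequality gives
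\[
 \E\exp\Bigl(\frac1{C_1\eps}\sum_{u\in U}Y_u\Bigr)\le2^{|U|}.
\]
By Lemma~\ref{lem:count} and a union bound, $\max_U\sum_{u\in U}Y_u\le C\eps s^{1-Q}$ except with probability $\exp(-s^{1-Q})$. Since $\tau^\beta s^{1-Q}=t^\beta$, this proves (ii).
\end{proof}

\subsection{Dual potentials}\label{sec:dual}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Minimize $\sum\ell(q,q')x_{qq'}$ over numbers $x_{qq'}\ge0$, for $q,q'\in A$ with $q=q'$ allowed, subject to
\[
 \sum_{q'}x_{qq'}=\sum_{q'}x_{q'q}\ge1\qquad(q\in A).
\]
This is a minimum-cost circulation problem with integer bounds, so it has an integral optimal solution. That solution decomposes into directed cycles that cover $A$. By linear programming duality, the optimal value equals $\sum c_q$ for some $c_q\ge0$ and $\pi_q\in\R$ with
\[
 c_q+\pi_{q'}-\pi_q\le\ell(q,q')\qquad(q,q'\in A).
\]
Realizing the edges of the cycles by nearly shortest paths gives (i).

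For $q'\in S$, put
\[
 \phi(q')=\min_{q\in A}\bigl(\pi_q-c_q+\ell(q,q')\bigr).
\]
This function is Borel, because the poses reachable from $q$ with length in a given compact interval form a compact set. The first bound in (ii) is the triangle inequality for $\ell$. For $q\in A$, the dual constraints give $\phi(q)\ge\pi_q$. Therefore
\[
 \phi(q')\ge\pi_q-\ell(q',q),\qquad\phi(q'')\le\pi_q-c_q+\ell(q,q''),
\]
which gives the second bound.

For (iii), note that $\phi$ is locally bounded. Average $\phi\circ g$ over motions $g$ near the identity, with a smooth probability density. The average $\bar\phi$ is smooth, and by (ii) it increases at rate at most one along admissible paths. Hence $d\bar\phi(a,b)\le a$ for $(a,b)\in\cC$, and so $\int\bar\phi\,\dv W\,d\vol\ge-|W|$. As the density concentrates at the identity, $\bar\phi\to\phi$ locally in $L^1$.
\end{proof}

\subsection{Patching}\label{sec:patch}

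\begin{proof}[Proof of Lemma~\ref{lem:patch}]
Fix $s\in(0,\eps)$, small in terms of $\kappa$. We claim that there is $\eta>0$ with the following property. If $\gamma$ has curvature at most $1/\kappa$, then every pose within Euclidean distance $\eta$ of $\gamma(s)$ can be reached from $\gamma(0)$ by an admissible path of length at most $3s$.

To see this, use the chart $\Phi_{\gamma(0),1}$. By \eqref{eq:curv}, $\gamma[0,s]$ is a graph over $[0,x_1]$, where $x_1\in[s/2,s]$, with $|y''|\le\kappa^{-1}(1+O(s^2))\le\kappa^{-1/2}$. Extend the graph linearly, stop it at the abscissa of the desired pose, and add a cubic that corrects the final value and slope. By \eqref{eq:cubic}, the result is an arc if $\eta$ is small.

Partition $F$ into finitely many Borel cells of diameter less than $\eta$. Let the closed paths be $\gamma_1,\dots,\gamma_N$. Each has length at least $2\pi$ by Fenchel's theorem, so $N\le L/(2\pi)$. Choose independent uniform times $t_i$ on the $\gamma_i$. Form a directed multigraph on the cells, with edge $i$ going from the cell of $\gamma_i(t_i)$ to the cell of $\gamma_i(t_i+s)$.

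These two poses have the same law. So at each cell, out-degree minus in-degree is a sum of $N$ independent centred variables with values in $\{-1,0,1\}$. For some choice of the times, the total imbalance is thus at most $C''\sqrt N$, where $C''$ is the number of cells. Add at most $C''(\sqrt N+1)$ auxiliary edges to make the multigraph balanced and connected, and take an Euler circuit.

Visit the paths in the order of this circuit, running once around $\gamma_i$ from $\gamma_i(t_i)$. If edge $i$ is followed directly by edge $k$, then $\gamma_k(t_k)$ lies in the cell of $\gamma_i(t_i+s)$, and we reach it at cost at most $3s$. There are at most $C''(\sqrt N+1)$ other transitions, each of bounded cost. The total length is at most $L+3sN+O(\sqrt N+1)$, which is at most $(1+\eps)L+C'$.
\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

A. Adler and S. Karaman (2016). The stochastic traveling salesman problem and orienteering for kinodynamic vehicles. \emph{IEEE International Conference on Robotics and Automation}.

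A. Adler and S. Karaman (2023). Agility and target distribution in the dynamic stochastic traveling salesman problem. Preprint, arXiv.

J. Beardwood, J. H. Halton and J. M. Hammersley (1959). The shortest path through many points. \emph{Proc. Cambridge Philos. Soc.} 55.

G. Brightwell (1992). Random $k$-dimensional orders: width and number of linear extensions. \emph{Order} 9.

R. Cerf and M. Th\'eret (2014). Maximal stream and minimal cutset for first passage percolation through a domain of $\R^d$. \emph{Ann. Probab.} 42.

R. P. Dilworth (1950). A decomposition theorem for partially ordered sets. \emph{Ann. of Math.} 51.

L. E. Dubins (1957). On curves of minimal length with a constraint on average curvature, and with prescribed initial and terminal positions and tangents. \emph{Amer. J. Math.} 79.

J. J. Enright and E. Frazzoli (2005). UAV routing in a stochastic, time-varying environment. \emph{IFAC World Congress}.

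I. Fonseca and S. M\"uller (1992). Quasi-convex integrands and lower semicontinuity in $L^1$. \emph{SIAM J. Math. Anal.} 23.

S. J. Hwang, S. B. Damelin and A. O. Hero III (2016). Shortest path through random points. \emph{Ann. Appl. Probab.} 26.

S. Itani, E. Frazzoli and M. A. Dahleh (2008). Travelling salesperson problem for dynamic systems. \emph{IFAC World Congress}.

R. M. Karp (1979). A patching algorithm for the nonsymmetric traveling-salesman problem. \emph{SIAM J. Comput.} 8.

G. Last and M. Penrose (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

J. Le Ny, E. Feron and E. Frazzoli (2012). On the Dubins traveling salesman problem. \emph{IEEE Trans. Automat. Control} 57.

C. McDiarmid (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}. Cambridge University Press.

K. Savla, E. Frazzoli and F. Bullo (2008). Traveling salesperson problems for the Dubins vehicle. \emph{IEEE Trans. Automat. Control} 53.

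J. M. Steele (1997). \emph{Probability Theory and Combinatorial Optimization}. SIAM.

J. E. Yukich (1998). \emph{Probability Theory of Classical Euclidean Optimization Problems}. Lecture Notes in Mathematics 1675. Springer.

\endgroup
\end{document}
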